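\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[mathscr]{eucal}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ppq}{(1/p,1/q)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Carleman estimates for the heat operator]{The range of exponents in the Carleman estimate for the heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^r_tL^{p,a}_x$--$L^s_tL^{q,a}_x$ Carleman estimate for the heat operator. In the critical case $1/p-1/q=2/d$ we show that it holds if and only if $2d/(d+3)<p<2d/(d+1)$, $1<r=s<\infty$, and $1<a<\infty$. In the subcritical case we determine the optimal range of $p,q$ when $p\le 2\le q$ or $1/p-1/q\ge 1/(d+2)$. The restriction conjecture for the paraboloid in $\R^{d+1}$ implies that the same description is valid for all $1<p<q<\infty$.
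\end{abstract}

\maketitle

\section{Introduction}

We consider the weighted inequality
\begin{equation}\label{carl}
\big\|t^{-\alpha}e^{-\frac{|x|^2}{8t}}g\big\|_{L^s_tL^{q,b}_x}\le C\big\|t^{-\alpha+1-\frac d2(\frac1p-\frac1q)-(\frac1r-\frac1s)}e^{-\frac{|x|^2}{8t}}(\Delta+\partial_t)g\big\|_{L^r_tL^{p,a}_x}
\end{equation}
for $g\in C_c^\infty(\R^{d+1}\setminus\{0\})$, where the norms are taken over $t>0$, $x\in\R^d$, and $L^{p,a}$ is the Lorentz space. It is the main tool in the study of strong unique continuation for $|(\partial_t+\Delta)u|\le|Vu|$ with unbounded $V$. Set
\[
\beta=2\alpha-\frac dq-\frac2s,\qquad \delta=\frac1p-\frac1q,\qquad \gamma=\frac{d\delta}2,\qquad \kappa=\Big|\frac1p+\frac1q-1\Big|.
\]
We say that \eqref{carl} holds \emph{uniformly} if for each $c>0$ a single constant $C$ works for all $\alpha$ with $\dist(\beta,\N_0)\ge c$.

Escauriaza \cite{E} proved \eqref{carl} in Lebesgue spaces for $q=p'$ and $\delta<2/d$. Escauriaza and Vega \cite{EV} obtained it for $2d/(d+2)\le p\le2\le q\le 2d/(d-2)$. The best result known to us is due to Jeong, Lee, and Ryu \cite[Theorem 1.1]{JLR}. To describe it, let
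\[
\mathscr A=\Big(\frac{d+2}{2d},\frac12\Big),\quad \mathscr B=\Big(\frac{d^2+2d-4}{2d(d-1)},\frac{d-2}{2(d-1)}\Big),\quad \mathscr C=\Big(\frac{d+3}{2d},\frac{d-1}{2d}\Big),
\]
and write $(x,y)'=(1-y,1-x)$. Their theorem covers, for $d\ge3$, the pentagon $\mathfrak T$ with vertices $(\frac12,\frac12),\mathscr A,\mathscr B,\mathscr B',\mathscr A'$, without $\mathscr B$ and $\mathscr B'$. On the critical line $\delta=2/d$ it requires $a=b=2$.

\subsubsection*{Carleman estimate in the critical case}
Our first theorem settles this case.

\begin{thm}\label{crit}
Let $d\ge3$, $1<p<q<\infty$, $1/p-1/q=2/d$, and $1\le r,s,a\le\infty$. Then \eqref{carl} with $b=a$ holds uniformly if and only if
\[
\frac{2d}{d+3}<p<\frac{2d}{d+1},\qquad 1<r=s<\infty,\qquad 1<a<\infty.
\]
With $(a,b)=(p,q)$, it holds uniformly if and only if the first two conditions are satisfied.
\end{thm}

Thus the segment $(\mathscr B,\mathscr B')$ is replaced by $(\mathscr C,\mathscr C')$, which is the range of the uniform Sobolev inequality of Kenig, Ruiz, and Sogge \cite{KRS}.

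\subsubsection*{Carleman estimate in the subcritical case}
Here the estimate extends beyond the square $p\le2\le q$, and a new boundary line appears. Let
\[
Ef(x,u)=\int e^{i(u|y|^2/2-x\cdot y)}f(y)\,dy,
\]
and let $q_\circ$ be the infimum of those $q$ for which $\|Ef\|_{L^q(\R^{d+1})}\le C\|f\|_q$ for all $f$ supported in the unit ball of $\R^d$. Put
\[
\varepsilon_\circ=d-\frac{2(d+1)}{q_\circ},\qquad \delta_\circ=\frac{\varepsilon_\circ}{1+(d+1)\varepsilon_\circ}.
\]
One has $q_\circ\ge2(d+1)/d$, and the restriction conjecture asserts equality, that is, $\delta_\circ=0$. Tao \cite{T} proved $q_\circ\le2(d+3)/(d+1)$, and Wang and Wu \cite{WW} proved $q_\circ\le(154d+160)/(77d-18)$. These give, respectively,
\[
\delta_\circ\le\frac{d-1}{d^2+d+2}<\frac1{d+2},\qquad \delta_\circ\le\frac{21d+18}{21d^2+116d+98}.
\]

\begin{thm}\label{sub}
Let $d\ge2$, $1<p<q<\infty$, and $1\le r,s\le\infty$.

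{\rm(i)} If \eqref{carl} holds uniformly for some $1\le a,b\le\infty$, then
\begin{equation}\label{nec}
0\le\frac1r-\frac1s\le1-\gamma,\qquad \kappa\le\min\Big\{\frac1d,\ \frac{1+\delta}{d+1}\Big\}.
\end{equation}

{\rm(ii)} Suppose that \eqref{nec} holds, $\gamma<1$, $(\frac1r,\frac1s)\ne(1,\gamma),(1-\gamma,0)$, and
\begin{equation}\label{extra}
(d+1)\delta_\circ\,\kappa<(1+\delta_\circ)\,\delta .
\end{equation}
Then \eqref{carl} holds uniformly with $(a,b)=(p,q)$. If $\ppq\neq\mathscr A,\mathscr A'$, it also holds uniformly for all $1\le a=b\le\infty$.
\end{thm}

Condition \eqref{extra} follows from \eqref{nec} when $\delta>\delta_\circ$. It also holds when $p\le2\le q$, since then $\kappa\le\delta$. In both cases Theorem \ref{sub} gives the exact range of $p,q$. If the restriction conjecture holds in $\R^{d+1}$, it gives the exact range among all $1<p<q<\infty$. For $d=2$ this is so by the theorem announced in \cite{O}.

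For $d\ge3$ we do not remove \eqref{extra} unconditionally; the two white triangles in Figure \ref{fig} remain. Doing so would prove a case of the Bochner--Riesz conjecture in $\R^d$ (Proposition \ref{br}). As in \cite{JLR}, the two exceptional pairs $(r,s)$ are not treated.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=11]
\filldraw[fill=gray!20] (.5,.5)--(.668,.555)--(.75,.5)--(.875,.375)--(.625,.125)--(.5,.25)--(.445,.332)--cycle;
\filldraw[fill=gray!55] (.5,.5)--(.75,.5)--(.833,.333)--(.667,.167)--(.5,.25)--cycle;
\draw[dashed] (.668,.555)--(.6,.6)--(.4,.4)--(.445,.332);
\node[above left] at (.5,.5) {$(\frac12,\frac12)$};
\node[above right] at (.668,.555) {$\mathscr F$}; \node[below left] at (.445,.332) {$\mathscr F'$};
\node[above right] at (.75,.5) {$\mathscr A$}; \node[below left] at (.5,.25) {$\mathscr A'$};
\node[right] at (.875,.375) {$\mathscr C$}; \node[below] at (.625,.125) {$\mathscr C'$};
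\node[below right] at (.833,.333) {$\mathscr B$}; \node[below right] at (.667,.167) {$\mathscr B'$};
\end{tikzpicture}
\caption{The $\ppq$-plane for $d=4$. The dark region is $\mathfrak T$ and the light region is new. For $p<q$, the estimate fails outside the outer boundary. The point $\mathscr F$ is given by $\delta=\delta_\circ$ and $\frac1p+\frac1q-1=\frac{1+\delta_\circ}{d+1}$.}
\label{fig}
\end{figure}

\subsubsection*{Uniform resolvent estimate for the Hermite operator}
Let $H=-\Delta+|x|^2$. The following extends \cite[Theorem 1.4]{JLR} to the larger range.

\begin{cor}\label{res}
Let $p,q$ satisfy the conditions of Theorem \ref{crit} or of Theorem \ref{sub}\,{\rm(ii)}. Then $\|(H-z)^{-1}\|_{p\to q}\le C_c$ whenever $\dist(z,2\N_0+d)\ge c>0$.
\end{cor}

The reduction of \eqref{carl} to $H$ is due to Escauriaza \cite{E}, and the use of the propagator $e^{-itH}$ with a dyadic decomposition in time follows \cite{JLR,JLRp}. In \cite{JLRp} the condition $\kappa\le1/d$ was shown to be necessary for uniform bounds on the Hermite spectral projections, and its sufficiency was left open. That paper also decomposes the kernel away from the degenerate critical points of the phase. We use a decomposition of this kind, and the additional observation is that each piece is confined to a thin slab, which improves the dispersive estimate (Lemma \ref{slab}). Outside the square we combine the weighted eigenfunction bounds of Koch and Tataru \cite{KT} with restriction estimates, localizing as Rogers \cite{R} did for the free Schr\"odinger equation. The condition $(d+1)\kappa\le1+\delta$ comes from concentration at the turning sphere, as in the examples of \cite{KT} and of Lee and Ryu \cite{LR}.

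{\it Organization of the paper.} Section 2 states the main estimate, Proposition \ref{main}, and collects the facts about $H$ that it needs. Section 3 proves it. The Carleman estimates are deduced in Section 4, and Section 5 contains the necessary conditions and the remaining proofs.

\section{Properties of the Hermite operator}

Let $\Pi_k$ be the projection onto the eigenspace of $H$ with eigenvalue $\lambda_k=2k+d$. For real $\lambda\ge1$ and $0<\tau\le1$, set
\[
V(t)=e^{it(\lambda-H)/2},\qquad I_\tau=[\tau/2,2\tau].
\]
We call a smooth function $\psi$ \emph{adapted to $\tau$} if it is supported in one of the intervals $\pm I_\tau$, $\pm(\pi-I_\tau)$ and $|\psi^{(j)}|\le\tau^{-j}$ for $0\le j\le10d$. We study
\[
T=T[\psi]=\int\psi(t)V(t)\,dt .
\]
Implicit constants never depend on $\lambda$, $\tau$, or $\psi$. Let $\mathfrak P$ be the convex hull of $(\frac12,\frac12)$, $(1,0)$, $\mathscr F$, $\mathscr A$, $\mathscr C$, $\mathscr F'$, $\mathscr A'$, $\mathscr C'$, where $\mathscr F$ is defined in Figure \ref{fig}. When $d=2$ we omit $\mathscr C,\mathscr C'$ and the edges ending there.

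\begin{prop}\label{main}
Let $d\ge2$ and let $\psi$ be adapted to $\tau$. Suppose that $\ppq$ lies in the interior of $\mathfrak P$, or on one of the open edges $(\mathscr F,\mathscr A)$, $(\mathscr A,\mathscr C)$, $(\mathscr F',\mathscr A')$, $(\mathscr A',\mathscr C')$. Then
\[
\|T\|_{L^{p,a}\to L^{q,a}}\lesssim\tau^{1-\gamma},\qquad 1\le a\le\infty .
\]
At $\mathscr A$ and $\mathscr A'$ we have $\|T\|_{p\to q}\lesssim\tau^{1-\gamma}$.
\end{prop}

The operator $V(-t)$ is the complex conjugate of $V(t)$, and $V(t\pm\pi)$ differs from $V(t)$ by a unimodular constant and the reflection $x\to-x$. So in this section and the next we assume that $\psi$ is supported in $I_\tau$, where $\sin t\sim\tau$. By Mehler's formula,
\begin{equation}\label{ker}
T(x,y)=c_d\int\psi(t)(\sin t)^{-\frac d2}e^{i\Phi}\,dt,\qquad \Phi=\frac{\lambda t}2+\frac{(|x|^2+|y|^2)\cos t-2x\cdot y}{2\sin t}.
\end{equation}
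Put $\xi=(x\cos t-y)/\sin t$ and $w=\lambda\cos t-x\cdot y$. With primes denoting $t$-derivatives, a computation gives
\begin{align}
2\Phi'&=\lambda-|x|^2-|\xi|^2, & \xi'&=-x-\xi\cot t,\label{id1}\\
(\Phi'\sin^2t)'&=w\sin t, & w&=(\lambda-|x|^2)\cos t+x\cdot\xi\,\sin t.\label{id2}
\end{align}
We also have
\begin{equation}\label{mult}
T=\sum_km_k\Pi_k,\qquad |m_k|\lesssim\tau(1+\tau|\lambda_k-\lambda|)^{-10d},\qquad \sum_k|m_k|^2\lesssim\tau .
\end{equation}

Let $\nu_*=\max\{\lambda^{1/6},\tau^{-1/2}\}$, and let $\nu$ run over $2^j\nu_*$, $j\in\N_0$. We divide $\R^d$ into the layers
\[
A_{\nu_*}=\{|\lambda-|x|^2|\le\nu_*^2\},\qquad A_\nu=\{\nu^2/4<|\lambda-|x|^2|\le\nu^2\}\quad(\nu>\nu_*),
\]
and write $\chi_\nu$ for the indicator function of $A_\nu$.

\begin{lem}\label{l2}
Let $2(d+1)/(d-1)\le q\le\infty$ and $\eta=d(\frac12-\frac1q)-1$. Then $\|\chi_\nu T\|_{2\to q}\lesssim\tau^{1/2}\nu^\eta$.
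\end{lem}

\begin{proof}
For dyadic $\rho\ge1$ let $E_{k,\rho}=\{x:\rho\le\lambda_k^{1/3}+|\lambda_k-|x|^2|<2\rho\}$. Koch and Tataru \cite[Theorem 3(b)]{KT} proved that, for these $q$,
\[
\|\Pi_kf\|_{L^q(E_{k,\rho})}\lesssim\rho^{\eta/2}\|\Pi_kf\|_2 .
\]
The Cauchy--Schwarz inequality in $k$ and Minkowski's inequality give
\[
\|\chi_\nu T\|_{2\to q}\lesssim\sum_\rho M_\rho\,\rho^{\eta/2},\qquad M_\rho^2=\sup_{x\in A_\nu}\sum_{k:\,x\in E_{k,\rho}}|m_k|^2 .
\]
We always have $M_\rho^2\lesssim\tau$. If $\rho\gg\nu^2$, the relevant $k$ satisfy $|\lambda_k-\lambda|\gtrsim\rho$. Since $\tau\nu^2\ge1$, it follows that $M_\rho^2\lesssim\tau(\nu^2/\rho)^d$.

If $\rho\ll\nu^2$, there are $O(\rho)$ relevant $k$ for each $x$, and we claim that $|m_k|\lesssim\nu^{-2}$ for them. This is clear if $\nu=\tau^{-1/2}$. If $\nu>\nu_*$, then $|\lambda_k-\lambda|\gtrsim\nu^2$ by the definition of $A_\nu$. If $\nu=\lambda^{1/6}$, then $\lambda_k\ll\lambda$, and again $|\lambda_k-\lambda|\gtrsim\nu^2$. So the claim follows from \eqref{mult}, and $M_\rho^2\lesssim\rho\nu^{-4}\le\tau\rho/\nu^2$. As $-1<\eta<d$, the sum over $\rho$ is $O(\tau^{1/2}\nu^\eta)$.
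\end{proof}

We turn to kernel bounds. Since $\Phi'$ is a rational function of $\cos t$ of bounded degree, $I_\tau$ splits into $O(1)$ intervals on which $\Phi'$ is monotone and $|\Phi'|-\epsilon$ does not change sign. Hence van der Corput's lemma gives, for any interval $J$ and $\epsilon>0$,
\begin{equation}\label{vdc}
\Big|\int_J\psi(t)(\sin t)^{-\frac d2}e^{i\Phi}dt\Big|\lesssim\tau^{-\frac d2}\Big(\frac1\epsilon+\big|\{t\in J\cap I_\tau:|\Phi'|\le\epsilon\}\big|\Big).
\end{equation}
The function $w$ is monotone in $t$, so \eqref{id2} implies
\begin{equation}\label{level}
\big|\{t\in I_\tau:|\Phi'|\le\epsilon,\ |w|\ge\sigma\}\big|\lesssim\epsilon\tau/\sigma,\qquad\sigma>0 .
\end{equation}

\begin{lem}\label{l1}
{\rm(i)} If $G(0)=0$ and $|G'(z)|\lesssim(1+|z|)^{-2}$, then
\[
\Big|\int\psi(t)(\sin t)^{-\frac d2}e^{i\Phi}G(w/\sigma)\,dt\Big|\lesssim\tau^{\frac{1-d}2}\sigma^{-\frac12},\qquad\sigma>0.
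\]

{\rm(ii)} If $\nu\ge64\tau\sqrt\lambda$ or $\lambda\tau^3\le1$, then $\|\chi_\nu T\|_{1\to\infty}\lesssim\tau^{\frac{1-d}2}\nu^{-1}$.
\end{lem}

\begin{proof}
(i) Take $\epsilon=(\sigma/\tau)^{1/2}$ in \eqref{vdc} and \eqref{level}. This gives the bound with $G(w/\sigma)$ replaced by $\mathbf 1_{\{\pm w>\sigma\}}$. Now write
\[
G(w/\sigma)=\int_0^\infty\big(G'(z)\mathbf 1_{\{w>\sigma z\}}-G'(-z)\mathbf 1_{\{-w>\sigma z\}}\big)dz
\]
and use that $z^{-1/2}(1+z)^{-2}$ is integrable.

(ii) If $\nu\le64\tau^{-1/2}$, the trivial bound $|T(x,y)|\lesssim\tau^{1-d/2}$ suffices. Otherwise $\nu\ge64\tau\sqrt\lambda$ under either hypothesis, and so $\nu>\nu_*$. Let $\epsilon=\nu\tau^{-1/2}\le\nu^2/64$, and suppose that $x\in A_\nu$ and $|\Phi'|\le\epsilon$. By \eqref{id1} we have $\lambda-|x|^2>\nu^2/4$ and $|\xi|\le2\nu$. In particular $\nu<2\sqrt\lambda$ and $\tau\le1/32$. Then \eqref{id2} gives $w\ge\nu^2/8-4\tau\nu\sqrt\lambda\ge\nu^2/16$. Apply \eqref{vdc} and \eqref{level}.
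\end{proof}

We shall also use Bourgain's summation argument \cite{B}. Suppose that $\|T_j\|_{p_0\to q_0}\le M_02^{j\epsilon_0}$ and $\|T_j\|_{p_1\to q_1}\le M_12^{-j\epsilon_1}$, where $\epsilon_0,\epsilon_1>0$, and let $\theta=\epsilon_0/(\epsilon_0+\epsilon_1)$. Then $\sum_jT_j$ maps $L^{p,1}$ to $L^{q,\infty}$ with norm $O(M_0^{1-\theta}M_1^\theta)$, where $\ppq=(1-\theta)(1/p_0,1/q_0)+\theta(1/p_1,1/q_1)$. If $p_0=p_1$, then $L^{p,1}$ can be replaced by $L^p$.

\section{Proof of Proposition \ref{main}}

Call $\ppq$ \emph{good} if $\|T\|_{L^{p,1}\to L^{q,\infty}}\lesssim\tau^{1-\gamma}$. The good points form a convex set. It is invariant under $X\mapsto X'$, because the kernel \eqref{ker} is symmetric. The points $(\frac12,\frac12)$ and $(1,0)$ are good by \eqref{mult} and \eqref{ker}.

The bound $\|\Pi_k\|_{2\to2d/(d-2)}\lesssim1$ (Karadzhov \cite{K}; see \cite{KT}, which includes $d=2$) and \eqref{mult} give $\|T\|_{2\to2d/(d-2)}\lesssim\tau^{1/2}$. This is the assertion at $\mathscr A'$, and the one at $\mathscr A$ follows by duality. By real interpolation it remains to show that all points of $(\mathscr F',\mathscr A')$ and $(\mathscr A',\mathscr C')$ are good.

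\subsection{The edge $(\mathscr F',\mathscr A')$}

\begin{lem}\label{diag}
Let $q_\circ<q<\infty$ and $\varepsilon=d-2(d+1)/q$. Then $\|\chi_\nu T\|_{q\to q}\lesssim\tau(\tau\nu^2)^{\varepsilon/2}$.
\end{lem}

\begin{proof}
By scaling and Galilean invariance, $\|Ef\|_q\lesssim\rho^\varepsilon\|f\|_q$ if $f$ is supported in a cube of side $\rho$. Let $\mu>0$, and let $\mathfrak a(t,x,\xi)$ be supported where $t\in I_\tau$ and $|\xi|\lesssim\mu$, with $|\partial_\xi^{\mathbf m}\mathfrak a|\lesssim\mu^{-|\mathbf m|}$. Set
\[
Af(x,t)=\int e^{i\Phi}\,\mathfrak a(t,x,\xi)f(y)\,dy,\qquad\xi=\frac{x\cos t-y}{\sin t}.
\]
Write $f=\sum_Qf_Q$, where the $f_Q$ are supported in disjoint cubes of side $\tau\mu$. Fourier inversion of $\mathfrak a$ in $\xi$ gives
\[
|Af_Q(x,t)|\lesssim\int\frac{\mu^d}{(1+\mu|z|)^{d+1}}\Big|Ef_Q\Big(\frac{x+z}{\sin t},\cot t\Big)\Big|\,dz .
\]
Changing variables, we get $\|Af_Q\|_{L^q(dxdt)}\lesssim\tau^{(d+2)/q}(\tau\mu)^\varepsilon\|f_Q\|_q$. For fixed $(x,t)$ only the $O(1)$ cubes within distance $O(\tau\mu)$ of $x\cos t$ contribute, so the same bound holds for $f$. H\"older's inequality in $t$ now yields
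\begin{equation}\label{amp}
\Big\|\int(\sin t)^{-\frac d2}Af(\cdot,t)\,dt\Big\|_q\lesssim\tau^{1-\frac d2+\frac{d+1}q}(\tau\mu)^\varepsilon\|f\|_q=\tau(\tau\mu^2)^{\varepsilon/2}\|f\|_q .
\end{equation}

Insert in \eqref{ker} a smooth partition of unity $\sum_{j\ge0}\varphi_j(\xi)$, with $\varphi_0$ supported in $|\xi|\le4\nu$ and $\varphi_j$ in $2^j\nu\le|\xi|\le2^{j+2}\nu$ for $j\ge1$. The term $j=0$ is covered by \eqref{amp}.

For $j\ge1$ put $\mu=2^j\nu$, and consider amplitudes on the support of $\psi(t)\chi_\nu(x)\varphi_j(\xi)$ with $|\partial_t^k\partial_\xi^{\mathbf m}\mathfrak a|\lesssim\tau^{-k}\mu^{-|\mathbf m|}$. By \eqref{id1}, multiplication by $\mu^2/\Phi'$ preserves this class. The total $t$-derivative is $\partial_t-(x+\xi\cot t)\cdot\nabla_\xi$. It costs a factor $\tau^{-1}+|x|/\mu\lesssim\nu^2$, since $|x|\le\sqrt\lambda+\nu\le2\nu^3$. So each integration by parts in $t$ gains $2^{-2j}$. After $d$ of them, \eqref{amp} bounds the $j$th term by $2^{j(\varepsilon-2d)}\tau(\tau\nu^2)^{\varepsilon/2}$, which is summable.
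\end{proof}

Let $\ell=d-(d+2)/p-d/q$. The line $\ell=0$ passes through $\mathscr F'$ and $\mathscr A'$. Lemma \ref{diag}, and Lemma \ref{l2} with $q=2(d+1)/(d-1)$, both take the form
\[
\|\chi_\nu T\|_{p\to q}\lesssim\tau^{1-\gamma}(\tau\nu^2)^{\ell/2}.
\]
In the first case $(\ell,\delta)=(\varepsilon,0)$, and in the second $(\ell,\delta)=(-\frac1{d+1},\frac1{d+1})$. Bourgain's argument in $\nu$ shows that the point with $\ell=0$ and $\delta=\varepsilon/(1+(d+1)\varepsilon)$ is good. As $\varepsilon\downarrow\varepsilon_\circ$ this point tends to $\mathscr F'$. Hence all points of $(\mathscr F',\mathscr A')$ are good.

\subsection{The edge $(\mathscr A',\mathscr C')$}
Here $d\ge3$. Fix $0<\theta<1/d$ and define $\eta$, $v$, $q_0$ by
\[
\eta=\frac\theta{1-\theta}=dv-1,\qquad v=\frac12-\frac1{q_0}.
\]
Then $(d-1)v<1<dv$ and $2\eta<1$. As $\theta$ varies, the point $\ppq=(1-\theta)(\frac12,\frac1{q_0})+\theta(1,0)$ runs over $(\mathscr A',\mathscr C')$, and $1-\gamma=(1-d\theta)/2$. By interpolation, for any operator $R$,
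\begin{equation}\label{int}
\|R\|_{2\to q_0}\lesssim\tau^{\frac12}X^\eta,\ \ \|R\|_{1\to\infty}\lesssim\tau^{\frac{1-d}2}Y^{-1}\ \Longrightarrow\ \|R\|_{p\to q}\lesssim\tau^{1-\gamma}(X/Y)^\theta .
\end{equation}

For the layers covered by Lemma \ref{l1}(ii), $\chi_\nu T$ satisfies these two bounds with $X=Y=\nu$. By Bourgain's argument their sum maps $L^{p,1}$ to $L^{q,\infty}$ with norm $O(\tau^{1-\gamma})$. It remains to estimate $\chi T$, where
\[
\lambda\tau^3>1,\qquad\chi=\sum_{\nu<64\tau\sqrt\lambda}\chi_\nu .
\]

Choose $\varphi\in C_c^\infty((-\frac14,\frac14))$ with integral one, and let $\phi(z)=\int\varphi(\zeta)e^{i\zeta z}d\zeta$. Let $U_\sigma$ be the operator with kernel
\[
\mathbf 1_{\{|y|\le2\sqrt\lambda\}}\,c_d\int\psi(t)(\sin t)^{-\frac d2}e^{i\Phi}\phi(w/\sigma)\,dt .
\]

\begin{lem}\label{slab}
If $\sigma\ge\tau$, then $\|U_\sigma\|_{2\to q_0}\lesssim\tau^{1/2}\big(\sigma/(\tau\sqrt\lambda)\big)^\eta$.
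\end{lem}

\begin{proof}
Let $W(t)$ have kernel $(\sin t)^{-d/2}e^{i\Phi}\phi(w/\sigma)e^{-|y|^2/2\lambda}$. Since $e^{|y|^2/2\lambda}$ is bounded for $|y|\le2\sqrt\lambda$, it suffices to estimate $\int\psi(t)W(t)dt$.

Expand $\phi$ as a Fourier integral. The coefficient of $-x\cdot y$ in the phase becomes $1/\sin t+\zeta/\sigma$, which is comparable to $1/\tau$. So Plancherel's theorem gives $\|W(t)\|_{2\to2}\lesssim1$.

For $t_1,t_2\in I_\tau$, the kernel of $W(t_1)W(t_2)^*$ at $(x,\tilde x)$ is an integral in $y$. It contains the Gaussian $e^{-z|y|^2}$, where
\[
z=\frac1\lambda-\frac i2(\cot t_1-\cot t_2),\qquad |z|\gtrsim\frac{|t_1-t_2|}{\tau^2}.
\]
Recall that $|\int_\R e^{-zu^2+ibu}du|\le(\pi/|z|)^{1/2}$ for real $b$. Expanding both factors $\phi$, we see that the kernel is $O(|t_1-t_2|^{-d/2})$.

For a second bound, rotate $y$ so that $x\cdot y=|x|y_1$, and expand only the factor $\phi$ coming from $W(t_2)$. The integrals in $y_2,\dots,y_d$ are still Gaussian, so the kernel is bounded by a constant times
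\[
\tau^{-1}|t_1-t_2|^{-\frac{d-1}2}\int\Big|\phi\Big(\frac{\lambda\cos t_1-|x|y_1}\sigma\Big)\Big|e^{-y_1^2/\lambda}\,dy_1 .
\]
The last integral is $O(\sigma/(\sqrt\lambda|\cos t_1|))$, uniformly in $x$. Indeed, where $|x||y_1|\le\lambda|\cos t_1|/2$ we have $|\phi|\lesssim\sigma/(\lambda|\cos t_1|)$. Elsewhere,
\[
e^{-y_1^2/\lambda}\le\frac{2|x||y_1|}{\lambda|\cos t_1|}e^{-y_1^2/\lambda}\lesssim\frac{|x|}{\sqrt\lambda|\cos t_1|},
\]
and the integral of $|\phi|$ in $y_1$ is $O(\sigma/|x|)$.

Put $\mu(t)=\sigma/(\tau\sqrt\lambda|\cos t|)$. Interpolation with the $L^2$ bound gives
\[
\|W(t_1)W(t_2)^*\|_{q_0'\to q_0}\lesssim\min\big\{|t_1-t_2|^{-dv},\ \mu(t_1)^{2v}|t_1-t_2|^{-(d-1)v}\big\}.
\]
Since $(d-1)v<1<dv$, splitting at $|t_1-t_2|=\mu(t_1)^{-2}$ shows that the integral in $t_2$ is $O(\mu(t_1)^{2\eta})$. Since $2\eta<1$, we have $\int_{I_\tau}|\cos t|^{-2\eta}dt\lesssim\tau$. The lemma follows by the $TT^*$ argument.
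\end{proof}

Let $\sigma_j=2^{-j}\lambda\tau^2$, and let $n\ge0$ be the largest integer with $\sigma_n\ge\lambda^{2/3}\tau$. We decompose
\[
\chi T=\chi(T-U_{\sigma_0})+\sum_{0\le j<n}\chi(U_{\sigma_j}-U_{\sigma_{j+1}})+\chi U_{\sigma_n}.
\]
We claim that these terms satisfy the hypotheses of \eqref{int} with $X=\sigma/(\tau\sqrt\lambda)$ and $Y=\sigma^{1/2}$, where $\sigma=\sigma_0$, $\sigma_j$, $\sigma_n$, respectively.

The $L^2$--$L^{q_0}$ bounds follow from Lemma \ref{slab} and from $\|\chi T\|_{2\to q_0}\lesssim\tau^{1/2}(\tau\sqrt\lambda)^\eta$, which is Lemma \ref{l2} summed in $\nu$.

The kernel bounds for the middle terms, and for the first term when $|y|\le2\sqrt\lambda$, follow from Lemma \ref{l1}(i) with $G(z)=\phi(z)-\phi(2z)$ and $G=1-\phi$. If $|y|>2\sqrt\lambda$, then $|\Phi'|>\lambda$ by \eqref{id1} and the symmetry of $\Phi$. So \eqref{vdc} gives $|T(x,y)|\lesssim\tau^{-d/2}\lambda^{-1}\le\tau^{(1-d)/2}\sigma_0^{-1/2}$. Finally, $|w'|\sim\lambda\tau$, so the kernel of $U_{\sigma_n}$ is bounded by a constant times $\tau^{-d/2}\sigma_n/(\lambda\tau)\sim\tau^{(1-d)/2}\sigma_n^{-1/2}$. This proves the claim.

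As $X/Y=(\sigma/\sigma_0)^{1/2}$, \eqref{int} gives $\|\chi T\|_{p\to q}\lesssim\tau^{1-\gamma}\sum_j2^{-j\theta/2}$. The proof of Proposition \ref{main} is complete. \qed

\section{Proof of the Carleman estimates}

As in \cite{E}, set $h(y,\rho)=e^{-2\beta\rho-|y|^2/2}g(2e^{2\rho}y,e^{4\rho})$ and $\lambda=2\beta+d$. This $h$ is a Schwartz function, and every $h\in C_c^\infty(\R^{d+1})$ arises in this way. Changing variables and renaming them, we find that \eqref{carl} is equivalent to
\begin{equation}\label{sob}
\|h\|_{L^s(\R;L^{q,b})}\le C\|(\partial_t+\lambda-H)h\|_{L^r(\R;L^{p,a})},\qquad h\in\mathcal S(\R^{d+1}).
\end{equation}
For $\beta\notin\N_0$ the operator $\partial_t+\lambda-H$ is a bijection of $\mathcal S(\R^{d+1})$. Its inverse $S_\beta$ is convolution in $t$ with
\begin{equation}\label{K}
K_\beta(t)=\mathbf 1_{\{t>0\}}\sum_{k<\beta}e^{-2t(\beta-k)}\Pi_k-\mathbf 1_{\{t<0\}}\sum_{k>\beta}e^{-2t(\beta-k)}\Pi_k .
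\end{equation}

If $\beta\le-\frac12$, positivity of $e^{-tH}$ gives $|S_\beta g|\le-S_{-1/2}|g|$. Mollifying $|g|$ then reduces this case to $\beta=-\frac12$. So we assume that $\beta\ge-\frac12$ and $\vartheta:=\beta-\lfloor\beta\rfloor\in[c,1-c]$. In particular $\lambda\ge1$.

Let $F(z)=e^{-\vartheta z}/(1-e^{-z})$. Expanding $F$ in a geometric series and using $V(u)\Pi_k=e^{iu(\beta-k)}\Pi_k$, we obtain
\begin{equation}\label{rep}
K_\beta(t)=\frac1{2\pi}\int_{-\pi}^\pi F(2t+iu)V(u)\,du,\qquad t\ne0 .
\end{equation}
The function $F(z)-1/z$ is holomorphic for $|\operatorname{Im}z|<2\pi$, and $F$ and its derivatives are $O(e^{-c|\operatorname{Re}z|})$ for $|\operatorname{Re}z|\ge1$. Fix a partition of unity $\sum_\tau\psi_\tau=1$ on $(-\pi,\pi)\setminus\{0\}$, where $\tau=1,\frac12,\frac14,\dots$ and each $\psi_\tau$ is a bounded multiple of a sum of four functions adapted to $\tau$.

\begin{proof}[Proof of Theorem \ref{sub}\,{\rm(ii)}]
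The hypotheses place $\ppq$ in the set covered by Proposition \ref{main}. For $0<|u|\le\pi$ we have
\[
|\partial_u^jF(2t+iu)|\lesssim|u|^{-j}e^{-c|t|}(|t|+|u|)^{-1}.
\]
Since $0<\gamma<1$, \eqref{rep} and Proposition \ref{main} give
\[
\|K_\beta(t)\|_{L^{p,a}\to L^{q,b}}\lesssim e^{-c|t|}\sum_\tau\frac{\tau^{1-\gamma}}{|t|+\tau}\lesssim e^{-c|t|}|t|^{-\gamma}
\]
for the stated $a,b$. Here $(a,b)=(p,q)$ is included because $L^{q,p}\subset L^q$. Now apply Young's inequality if $1/r-1/s<1-\gamma$, and the Hardy--Littlewood--Sobolev inequality if equality holds.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{crit}]
It is enough to treat $1<a=b<\infty$. Let $\mathcal H$ and $\mathcal M$ be the Hilbert transform and the Hardy--Littlewood maximal operator in $t$. Put $P_u(t)=|u|/(4t^2+u^2)$, so that $\mathcal HP_u(t)=2t/(4t^2+u^2)$ is the real part of $1/(2t+iu)$. Write
\[
F(2t+iu)=\mathcal HF_0(t,u)+F_1(t,u),\qquad F_0=P_u-P_1 .
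\]
Considering $|t|\le1$ and $|t|\ge1$ separately, we see that
\[
|\partial_u^jF_i(t,u)|\lesssim|u|^{-j}\big(P_u(t)+P_1(t)\big),\qquad i=0,1 .
\]
Let $S^i_\tau$ be convolution in $t$ with $(2\pi)^{-1}T[\psi_\tau F_i(t,\cdot)]$. Then
\[
S_\beta g=\sum_\tau\big(S^0_\tau\mathcal Hg+S^1_\tau g\big),
\]
with convergence in $L^2_x$ for each $t$. Since $L^{p,a}$ is a UMD space for $1<p,a<\infty$, $\mathcal H$ is bounded on $L^r(L^{p,a})$; see \cite[Chapters 4 and 5]{HNVW}. By Fatou's lemma it suffices to bound an arbitrary finite sum $S=\sum_\tau S^i_\tau$.

At interior points of $\mathfrak P$, Proposition \ref{main} gives
\[
\|S^i_\tau g(t)\|_q\lesssim\tau^{1-\gamma}\mathcal M(\|g(\cdot)\|_p)(t).
\]
The open segment $(\mathscr C,\mathscr C')$ lies in the interior of $\mathfrak P$. Keep $p$ fixed, and move $q$ to both sides of the critical line. Bourgain's argument in $\tau$, for fixed $t$, yields
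\begin{equation}\label{weak}
\|Sg(t)\|_{q,\infty}\lesssim\mathcal M(\|g(\cdot)\|_p)(t),\qquad\ppq\in(\mathscr C,\mathscr C').
\end{equation}

Write $\ppq=(1-\theta)(1/p_0,1/q_0)+\theta(1/p_1,1/q_1)$, with distinct points of $(\mathscr C,\mathscr C')$ and $0<\theta<1$. Let $\mathsf K$ be the Peetre functional, and put $k_j(t)=\mathsf K(2^j,g(t);L^{p_0},L^{p_1})$ for $j\in\mathbb Z$. For each $j$, split $g(t)$ almost optimally by truncating at a height that depends measurably on $t$. Applying \eqref{weak} to the two parts gives
\[
\mathsf K(2^j,Sg(t);L^{q_0,\infty},L^{q_1,\infty})\lesssim\mathcal Mk_j(t).
\]
Therefore, by the Fefferman--Stein inequality \cite{FS} for $\mathcal M$ on $L^r(\ell^a)$,
\[
\|Sg\|_{L^r(L^{q,a})}\lesssim\|(2^{-j\theta}\mathcal Mk_j)_j\|_{L^r(\ell^a)}\lesssim\|(2^{-j\theta}k_j)_j\|_{L^r(\ell^a)}\sim\|g\|_{L^r(L^{p,a})}.\qedhere
\]
\end{proof}

\section{Necessary conditions}

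Assume that \eqref{sob} holds uniformly. We first observe that
\begin{equation}\label{proj}
\sup_k\|\Pi_k\|_{L^{p,a}\to L^{q,b}}<\infty .
\end{equation}
Indeed, \eqref{K} gives $K_{k+1/2}(t)-e^{-2t}K_{k-1/2}(t)=e^{-t}\Pi_k$ for $t>0$. Let $g=\zeta(t)f(x)$, with a fixed nonzero $\zeta\ge0$ in $C_c^\infty((0,1))$. Then, for $1<t<2$,
\[
S_{k+1/2}g-e^{-2t}S_{k-1/2}(e^{2t}g)=c_\zeta e^{-t}\Pi_kf,\qquad c_\zeta>0,
\]
and \eqref{proj} follows.

\begin{proof}[Proof of Corollary \ref{res}]
Apply \eqref{sob} with $r=s=2$ to $e^{i\omega t}\zeta(t/R)f(x)$, and let $R\to\infty$. This proves the estimate when $\operatorname{Re}z$ stays away from $2\N_0+d$. In the strip $|\operatorname{Re}z-\lambda_k|\le1$, the operator $(H-z)^{-1}-(\lambda_k-z)^{-1}\Pi_k$ is holomorphic and uniformly bounded on $L^2$. By \eqref{proj}, its $L^p$--$L^q$ norm is $O(1)$ on the boundary. The three lines theorem and \eqref{proj} complete the proof.
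\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}\,{\rm(i)}]
Sums of distant time translates of a fixed $h$ show that $r\le s$. The functions $h(Rx,R^2t)$, with $R\to\infty$, show that $1/r-1/s\le1-\gamma$.

Fix $\psi\ge0$ in $C_c^\infty((\frac12,\frac32))$, equal to one on $[\frac34,1]$. Let $T=T[\psi]$, with $\lambda$ large, and let $(x_0,\nu)$ be either $(0,\lambda^{1/2})$ or $(\lambda^{1/2}e_1,\lambda^{1/6})$. Put $\nu_k=\nu(1+|\lambda_k-\lambda|)^{1/2}$. On the ball $B$ with center $x_0$ and radius $1/\nu_k$ we have $|\Delta\Pi_kf|\lesssim\nu_k^2|\Pi_kf|$. The interior elliptic estimate and \eqref{proj} give
\[
|\Pi_kf(x_0)|\lesssim\nu_k^d\int_B|\Pi_kf|\lesssim\nu_k^{d/q}\|f\|_{p,1}.
\]
Summing with the help of \eqref{mult}, we obtain
\begin{equation}\label{row}
\|T(x_0,\cdot)\|_{p',\infty}\lesssim\nu^{d/q}.
\end{equation}

Let $x_0=0$ and $|y|=\sqrt\lambda\sin t_0$, where $t_0\in[\frac34,1]$. The only critical point of $\Phi$ in the support of $\psi$ is $t_0$, and $\Phi''(t_0)=\lambda\cot t_0$. By stationary phase, $|T(0,y)|\sim\lambda^{-1/2}$ on a set of measure $\sim\lambda^{d/2}$. So \eqref{row} gives $1/p'-1/q\le1/d$.

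Next let $x_0=\sqrt\lambda e_1$ and $y=(\sqrt\lambda\cos t_0,y')$, where $t_0\in[\frac34,1]$ and $|y'|\le c_1\lambda^{1/6}$. By \eqref{id1},
\[
-2\Phi'=\frac{\lambda(\cos t-\cos t_0)^2+|y'|^2}{\sin^2t}.
\]
By \eqref{vdc}, the part of \eqref{ker} with $|t-t_0|\ge R\lambda^{-1/3}$ is $O(R^{-2}\lambda^{-1/3})$. For $t=t_0+\lambda^{-1/3}z$ with $|z|\le R$, we have
\[
\Phi(t)-\Phi(t_0)=-z^3/6+O(c_1^2R)+o(1)\qquad\text{as }\lambda\to\infty .
\]
The integral $\int_\R e^{-iz^3/6}dz$ is nonzero. Choosing $R$ large and then $c_1$ small, we get $|T(x_0,y)|\gtrsim\lambda^{-1/3}$ on a set of measure $\sim\lambda^{(d+2)/6}$. So \eqref{row} gives $(d+2)/p'-d/q\le2$, that is, $(d+1)(1/p'-1/q)\le1+\delta$.

By duality, the restricted weak type form of \eqref{proj} also holds with $(p,q)$ replaced by $(q',p')$. This changes the sign of $1/p'-1/q$ and preserves $\delta$, so \eqref{nec} follows.
\end{proof}

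The remaining results use a scaling limit. Let $X_n$ be the disjoint union of $n$ copies of $\R^d$.

\begin{lem}\label{flat}
Suppose that \eqref{sob} holds uniformly and $1/r-1/s=1-\gamma$. Then, for $\nu_1,\dots,\nu_n>0$ and $h_1,\dots,h_n\in\mathcal S(\R^{d+1})$,
\[
\|(h_j)_j\|_{L^s(L^{q,b}(X_n))}\lesssim\big\|\big((\partial_t+\Delta+\nu_j^2)h_j\big)_j\big\|_{L^r(L^{p,a}(X_n))},
\]
with a constant independent of $n$ and of the $\nu_j$.
\end{lem}

\begin{proof}
We may assume that $h_j\in C_c^\infty$. Choose points $x_j$ on $n$ fixed distinct rays, with $|x_j|^2=\lambda-\lambda^{2/3}\nu_j^2$. Apply \eqref{sob} to $\sum_jh_j(\lambda^{1/3}(x-x_j),\lambda^{2/3}t)$. For large $\lambda$ the terms have disjoint supports. On the support of the $j$th term, $\lambda-|x|^2=\lambda^{2/3}(\nu_j^2+O(\lambda^{-1/2}))$. After rescaling, the powers of $\lambda$ on the two sides agree. Let $\beta\to\infty$ through half-integers.
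\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{crit}]
By \eqref{nec} we have $r=s$. Let $f,\tilde f\in\mathcal S(\R^d)$, and let $G_j\in\mathcal S(\R)$ have Fourier transforms vanishing near $0$. With $\nu_j=2^j\nu$, put $f_j=\nu_j^{d/p}f(\nu_j\cdot)$ and $\tilde f_j=\nu_j^{d/q'}\tilde f(\nu_j\cdot)$. Real interpolation of weighted sequence spaces gives, uniformly in $n$ and $\nu$,
\[
\|(c_jf_j)_j\|_{L^{p,a}(X_n)}\lesssim_f\|c\|_{\ell^a},\qquad\|(c_j\tilde f_j)_j\|_{L^{q',b'}(X_n)}\lesssim_{\tilde f}\|c\|_{\ell^{b'}}.
\]
For $n=1$ the constants are $\|f\|_{p,a}$ and $\|\tilde f\|_{q',b'}$.

Apply Lemma \ref{flat} to the Schwartz functions $h_j=(\partial_t+\Delta+\nu_j^2)^{-1}(G_jf_j)$. Since $\delta=2/d$, the function $t\mapsto\langle h_j(t),\tilde f_j\rangle$ is obtained from $G_j$ by the Fourier multiplier $m(\omega/\nu_j^2)$, where
\[
m(\omega)=(2\pi)^{-d}\int\frac{\widehat f(\xi)\,\overline{\widehat{\tilde f}(\xi)}}{i\omega+1-|\xi|^2}\,d\xi .
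\]
As $\omega\to\pm0$, $m(\omega)$ tends to $\mathsf A\mp i\mathsf B$, where $\mathsf B$ is a fixed nonzero multiple of $\int_{\mathbb S^{d-1}}\widehat f\,\overline{\widehat{\tilde f}}\,d\sigma$. Letting $\nu\to\infty$, we obtain an $L^r(\ell^a_n)$--$L^r(\ell^b_n)$ bound for $\mathsf A+\mathsf B\mathcal H$. Reflection in $t$ gives the same bound for $\mathsf A-\mathsf B\mathcal H$. Hence
\begin{equation}\label{hil}
|\mathsf B|\,\|(\mathcal HG_j)_j\|_{L^r(\ell^b_n)}\lesssim_{f,\tilde f}\|(G_j)_j\|_{L^r(\ell^a_n)}.
\end{equation}

Choose $f,\tilde f$ with $\mathsf B\neq0$. The case $n=1$ forces $1<r<\infty$, since $\mathcal H$ is unbounded on $L^1$ and $L^\infty$ even on this class of functions. For $1<r<\infty$ the class is dense in $L^r$. If $a=b$, then \eqref{hil} makes $\mathcal H$ bounded on $L^r(\ell^a_n)$ uniformly in $n$. This fails for $a=1,\infty$ \cite{HNVW}. So $1<a,b<\infty$ in both cases of the theorem.

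Finally, for $n=1$ the argument gives $|\mathsf B|\lesssim\|f\|_{p,a}\|\tilde f\|_{q',b'}$. Taking $\widehat f=1$ on the sphere, we get $\widehat{d\sigma}\in L^{q,b}$. In the same way $\widehat{d\sigma}\in L^{p',a'}$. As $a',b<\infty$, the asymptotics of $\widehat{d\sigma}$ require $q,p'>2d/(d-1)$. On the critical line this means $2d/(d+3)<p<2d/(d+1)$.
\end{proof}

We finish by showing what the removal of \eqref{extra} would entail.

\begin{prop}\label{br}
Suppose that \eqref{carl} holds uniformly with $(a,b)=(p,q)$, $0<\gamma<1$, and $1/r-1/s=1-\gamma$. Then $(1-|\xi|^2)_+^\varrho$ is a Fourier multiplier on $L^p(\R^d)$ for every $\varrho>\gamma$.
\end{prop}

\begin{proof}
Use Lemma \ref{flat} with $n=1$, and test on products of a function of $t$ and a function of $x$. If $\widehat G$ vanishes near $0$, we get
\[
\Big\|\int\widehat G(\omega)\overline{\widehat{\tilde G}(\omega)}\,(i\omega+\nu^2+\Delta)^{-1}d\omega\Big\|_{p\to q}\lesssim\|G\|_r\|\tilde G\|_{s'}.
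\]
For nonreal $z$ near $1$, write $(z+\Delta)^{-1}$ as a smooth radial average over the disc of radius $|\operatorname{Im}z|/2$ about $z$. The last estimate then gives $\|(z+\Delta)^{-1}\|_{p\to q}\lesssim|\operatorname{Im}z|^{\gamma-1}$. By the Helffer--Sj\"ostrand formula, $\|\phi((1+\Delta)/\epsilon)\|_{p\to q}\lesssim\epsilon^\gamma$ for $\phi\in C_c^\infty(\R)$ and small $\epsilon$.

For any $\eta>0$ the kernel of this operator decays rapidly outside $|x|\le\epsilon^{-1-\eta}$. H\"older's inequality on cubes of that size bounds its norm on $L^p$ by $C\epsilon^{\gamma-2\gamma(1+\eta)}$. A dyadic decomposition of $(1-|\xi|^2)_+^\varrho$ finishes the proof.
\end{proof}

If Theorem \ref{sub}\,(ii) held without \eqref{extra}, we could let $\delta\to0$ along the line $\ell=0$ and interpolate with $L^2$. The Bochner--Riesz means of every positive order would then be bounded on $L^p(\R^d)$ for $2\le p<2(d+1)/d$.

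\begin{thebibliography}{99}
\bibitem{B} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 499--502.
\bibitem{E} L. Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. \textbf{104} (2000), 113--127.
\bibitem{EV} L. Escauriaza and L. Vega, \emph{Carleman inequalities and the heat operator II}, Indiana Univ. Math. J. \textbf{50} (2001), 1149--1169.
\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.
\bibitem{JLRp} E. Jeong, S. Lee, and J. Ryu, \emph{Hermite spectral projection operator}, arXiv:2006.11762.
\bibitem{JLR} E. Jeong, S. Lee, and J. Ryu, \emph{Unique continuation for the heat operator with potentials in weak spaces}, Anal. PDE \textbf{17} (2024), 2257--2274. Theorem numbers refer to the 2021 preprint.
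\bibitem{K} G. E. Karadzhov, \emph{Riesz summability of multiple Hermite series in $L^p$ spaces}, C. R. Acad. Bulgare Sci. \textbf{47} (1994), 5--8.
\bibitem{KRS} C. E. Kenig, A. Ruiz, and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.
\bibitem{KT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. \textbf{128} (2005), 369--392.
\bibitem{LR} S. Lee and J. Ryu, \emph{Bochner--Riesz means for the Hermite and special Hermite expansions}, arXiv:2104.09826.
\bibitem{O} OpenAI, \emph{Diagonal Fourier extension for positively curved surfaces in three dimensions}, preprint, 2026, github.com/openai/math.
\bibitem{R} K. M. Rogers, \emph{A local smoothing estimate for the Schr\"odinger equation}, Adv. Math. \textbf{219} (2008), 2105--2122.
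\bibitem{T} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.
\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
\end{thebibliography}

\end{document}
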